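\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A mixed FEM for the Willmore problem:\\ convergence of the cotangent bending energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Willmore energy governs the bending of membranes. It is usually computed on triangulated surfaces by the cotangent formula, which is a mixed method with linear elements. We prove that this discrete energy $\Gamma$-converges to the relaxed Willmore energy for closed oriented surfaces of any genus. The meshes are assumed to be quasi-uniform, with adjacent normals differing by at most $\delta\to0$. The main step is a scale-invariant comparison: each such polyhedron lies close to a smooth surface of the same genus whose energy exceeds the discrete one by a relative amount $O(\sqrt\delta)$ at most. Consequently the discrete infima converge to the Willmore infima, and for tori they converge to $2\pi^2$.
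\end{abstract}

\section{Introduction}

The integral of the squared mean curvature is the basic energy of lipid membranes and a central object of conformal surface geometry. Its Euler--Lagrange equation has order four, and a polyhedral surface does not have square-integrable curvature. In computations one therefore defines a discrete mean curvature from the gradient of the area, that is, from the cotangent formula \cite{PP}, and sums its squares. This energy has been used for more than thirty years in geometry \cite{HKS}, membrane physics \cite{GK}, computer graphics \cite{MDSB} and finite element computations \cite{Rusu,Dziuk}.

Whether its minima approximate the continuous ones has remained unclear, and the known results on this energy are negative. The discrete curvature of inscribed polyhedra need not converge in $L^2$ \cite{HPW}. Chen et al.\ \cite{Chen} show that unrestricted minimization of the usual piecewise linear energies fails to approximate the Willmore problem, and they propose a regularization of the mesh. The positive results known to us concern other problems or other methods. They cover discrete elastic curves \cite{SSW}, the linear biharmonic equation on a given surface \cite{SGJW}, and smooth Willmore flows discretized by elements of degree at least two \cite{KLL}. The closest result is due to Gladbach and Olbermann \cite{GO}, who prove $\Gamma$-convergence, on a restricted class of Delaunay meshes, for a different energy built from dihedral angles.

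The mixed form of the cotangent energy resembles the formulation that Sun \cite{Sun}, following Ciarlet and Raviart \cite{CR}, used for the quad-curl operator; see \cite{HYY} for a recent analysis of a related linear method. There the second-order quantity is an independent unknown, tied to the primary one by a weak constraint, and its $L^2$ norm is minimized. Only elements for second-order problems are needed, and in the eigenvalue problem the kernel of the operator is left in the discrete space. For surfaces the constraint is the first variation of area, and tangential motions of the vertices take the place of the kernel. They are left free as well: we fix no parametrization and no connectivity.

We prove two estimates for this constrained problem. The first converts any admissible polyhedron into a smooth immersion of the same genus, with asymptotically no increase in energy. The second moves the vertices of any quasi-uniform inscribed mesh slightly, so that the discrete curvature converges strongly. Together they give compactness, $\Gamma$-convergence and convergence of the infima. We are not aware of an earlier theorem of this kind for the cotangent energy.

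Section 2 collects facts on smooth and polyhedral surfaces. Section 3 describes the mixed method and proves the two estimates. Section 4 applies them to the minimization problem. Two exact examples are given in Section 5, and Section 6 lists what remains open.

\section{Preliminaries}

\subsection{Smooth surfaces}

Let $\II_g$ be the set of smooth immersions $f:M\to\R^3$ of closed, connected, oriented surfaces of genus $g$. We write $\nu$ for the unit normal and $A(f)$ for the area, and we define $H$ by $\Delta_f f=H\nu$. Put
\[
W(f)=\frac14\int_M H^2\,dA,\qquad \beta_g=\inf_{f\in\II_g}W(f).
\]
For Lipschitz maps $\phi:M\to\R^3$,
\begin{equation}\label{firstvar}
\int_M\nabla f:\nabla\phi\,dA=-\int_M H\nu\cdot\phi\,dA .
\end{equation}
The Gauss--Bonnet theorem gives
\begin{equation}\label{GB}
\int_M|d\nu|^2\,dA=4W(f)+8\pi(g-1).
\end{equation}

\begin{theorem}\label{simon} (Lemma 1.1 of \cite{Simon})
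There is an absolute constant $C$ such that $\operatorname{diam}f(M)\le C\,(A(f)W(f))^{1/2}$ for all $f\in\II_g$.
\end{theorem}

\begin{theorem}\label{MN} (Willmore for $g=0$; Marques and Neves \cite{MN} for $g=1$)
We have $\beta_0=4\pi$ and $\beta_1=2\pi^2$.
\end{theorem}

The oriented varifold $V(f)$ is the image of the area measure under $(f,\nu):M\to\R^3\times S^2$. Polyhedra define varifolds in the same way. Convergence of varifolds means convergence against bounded continuous functions, which is metrized by the bounded Lipschitz distance. The relaxed energy is
\[
\overline W_g(V)=\inf\Big\{\liminf_{j\to\infty}W(f_j)\ \Big|\ f_j\in\II_g,\ V(f_j)\to V\Big\}.
\]

\subsection{Polyhedral surfaces}

Let $M$ be a triangulated closed, connected, oriented surface of genus $g$. A polyhedron is a continuous map $X:M\to\R^3$ that is affine and nondegenerate on each triangle. Self-intersections are allowed. We give $M$ the induced metric, with distance $d$ and open balls $D(p,s)$. The unit normal $n$ has the constant value $n_T$ on a triangle $T$. For an edge $e=T\cap T'$ put $\theta_e=|n_T-n_{T'}|$, and set
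\[
\Theta^2=\sum_e\theta_e^2,\qquad \Theta(p,s)^2=\sum_{e\cap D(p,s)\ne\emptyset}\theta_e^2 .
\]
The class $\PP_g(h,\kappa,\delta)$ consists of all such polyhedra, with any connectivity, for which
\begin{itemize}
\item[(a)] every triangle has diameter at most $h$ and area at least $h^2/\kappa$;
\item[(b)] the angles at every vertex sum to less than $3\pi$;
\item[(c)] $\theta_e\le\delta$ for every edge.
\end{itemize}
Condition (b) excludes branch points. By (a) and (b), the angles are bounded below and the valences are bounded above in terms of $\kappa$.

Unless stated otherwise, $C$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on $\kappa$ and on the local mass forms chosen in Section 3. We denote by $B_s$ the disc of radius $s$ about the origin of $\R^2$, by $\lambda_i$ the hat function of the vertex $i$, and by $I$ the nodal interpolant.

\begin{theorem}\label{chart}
There is $C_1=C_1(\kappa)$ with the following property. Let $X\in\PP_g(h,\kappa,\delta)$, $s\ge h$ and $\eta:=C_1s\delta/h\le1/10$. Given $p\in M$, choose coordinates with origin $X(p)$ and with $e_3=n_T$ for a triangle $T\ni p$. Then $X$ maps an open set $U\supset D(p,s)$ homeomorphically onto the graph of a piecewise affine function $u:B_s\to\R$. Moreover $|\nabla u|\le\eta$, and $n$ points upward on $U$.
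\end{theorem}

\begin{proof}
The hat functions are $\kappa/(2h)$-Lipschitz, and at every point one of them is at least $1/3$. Hence a path of length less than $2h/(3\kappa)$ stays in the open star of one vertex. Within a star the normals differ by $O(\delta)$. It follows that $|n-e_3|\lesssim s\delta/h$ on all triangles meeting $D(p,3s)$. We choose $C_1$ so that these triangles have slope at most $\eta$.

The horizontal projection preserves their orientation. It changes lengths and angles by a factor of at most $(1+\eta^2)^{1/2}$. By (b), the projected angles at a vertex sum to a positive multiple of $2\pi$ that is less than $4\pi$, hence to $2\pi$. Thus the projection is a local homeomorphism on $D(p,3s)$.

The radii of $B_s$ lift to paths starting at $p$, and these paths remain in $D(p,2s)$. The lifts define a continuous inverse on $B_s$, whose image we call $U$. Uniqueness of lifts gives $D(p,s)\subset U$.
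\end{proof}

We call $U$ the chart of radius $s$ at $p$. In a chart, intrinsic distances agree with projected distances up to the factor $(1+\eta^2)^{1/2}$, and the jump of $\nabla u$ across $e$ is comparable to $\theta_e$.

We also need the existence of good meshes on smooth surfaces.

\begin{theorem}\label{mesh} (see \cite{BDG}, and \cite{DVW} for the barycentric maps)
There is an absolute constant $\kappa_1$ such that every closed smooth Riemannian surface has, for all sufficiently small $t$, a geodesic triangulation with side lengths in $[t/\kappa_1,t]$ and angles at least $1/\kappa_1$. The Riemannian barycentric coordinates define a homeomorphism from the simplicial complex onto the surface.
\end{theorem}

We say that polyhedra $X_h^0$ are \emph{inscribed in $f$ with quality $\kappa$} if two conditions hold. First, their triangles have diameter at most $h/2$ and area at least $2h^2/\kappa$. Second, there are orientation-preserving homeomorphisms $\Psi_h$ onto the domain of $f$, smooth on each triangle, such that
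\begin{equation}\label{inscribed}
X_h^0=f\circ\Psi_h\ \text{ at the vertices},\qquad |d(f\circ\Psi_h)-dX_h^0|\le C_fh .
\end{equation}

Apply Theorem \ref{mesh} with $t=h/2$, and let $\Psi_h$ be the barycentric map. This map depends smoothly on the barycentric coordinates and on the vertices. Taylor's formula in the edge vectors shows that $f\circ\Psi_h-X_h^0$ and its derivatives in the barycentric coordinates are $O(h^2)$, which is \eqref{inscribed}. Hence there is an absolute constant $\kappa_0$ such that every $f$ has inscribed polyhedra of quality $\kappa_0$ for all small $h$.

\subsection{A planar estimate}

The next result is a variant of the interior estimates of Nitsche and Schatz \cite{NS}.

\begin{theorem}\label{planar}
Let $B_{4s}$ be covered by a planar triangulation whose triangles have diameter at most $h\le s/4$ and area at least $h^2/(2\kappa)$. Let $\mathcal S$ be the space of continuous piecewise affine functions that vanish at all vertices outside $B_{3s}$. Suppose that $w$ is continuous and piecewise affine, and that
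\[
\Big|\int\nabla w\cdot\nabla\phi\,dx\Big|\le G\|\phi\|_{L^2}\qquad\text{for all }\phi\in\mathcal S .
\]
Let $J(t)^2$ be the sum of the squared jumps $|[\nabla w]_e|^2$ over the edges meeting $B_t$. Then
\[
J(s)^2\lesssim (J(4s)+E)E,\qquad E=G+s^{-1}\min_{a\in\R^2}\|\nabla w-a\|_{L^2(B_{4s})}.
\]
\end{theorem}

\begin{proof}
By scaling we may take $s=1$. After subtracting an affine function we have $\|w\|_{H^1(B_4)}\lesssim E$. Choose $w_1\in\mathcal S$ with $\|w_1\|_{L^2}\le G$ such that
\[
R(\phi):=\int\nabla w\cdot\nabla\phi\,dx-\int w_1\phi\,dx
\]
vanishes on $\mathcal S$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$. Let $z\in H_0^1(B_3)$ solve
\[
-\Delta z=\chi w_1-2\nabla\chi\cdot\nabla w-w\Delta\chi .
\]
Then $\|z\|_{H^2(B_3)}\lesssim E$. Put $\xi=\chi w-z$. Integration by parts gives $\int\nabla\xi\cdot\nabla\phi\,dx=R(\chi\phi)$ for $\phi\in H_0^1(B_3)$. Since $I(\chi\xi)\in\mathcal S$,
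\[
\|\nabla\xi\|_{L^2}^2=R(\zeta),\qquad\zeta=\chi\xi-I(\chi\xi).
\]

The function $\chi\xi=\chi^2w-\chi z$ satisfies $\sum_T|\chi\xi|_{H^2(T)}^2\lesssim E^2$. The usual interpolation estimates give
\[
\|\zeta\|_{L^2(T)}+\|\zeta\|_{L^1(\partial T)}\lesssim h^2|\chi\xi|_{H^2(T)} .
\]
Integrating by parts on each triangle, we obtain
\[
\|\nabla\xi\|_{L^2}^2\le\sum_e|[\nabla w]_e|\,\|\zeta\|_{L^1(e)}+G\|\zeta\|_{L^2}\lesssim h^2(J(4)+E)E .
\]

Finally, let $e$ meet $B_1$, and let $\omega_e$ be the union of its two triangles. On $\omega_e$ we have $w=\xi+z$. Subtracting the mean of $\nabla z$ and using the Poincar\'e inequality gives
\[
|[\nabla w]_e|^2\lesssim h^{-2}\|\nabla\xi\|_{L^2(\omega_e)}^2+\|D^2z\|_{L^2(\omega_e)}^2 .
\]
Summation over $e$ completes the proof.
\end{proof}

\section{The discrete Willmore energy}

Let $\mathcal S(X)$ be the space of continuous piecewise affine maps $M\to\R^3$. We equip it with the inner product
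\[
\langle\phi,\psi\rangle_X=\sum_T|T|\,m_T(\phi,\psi).
\]
Here $m_T$ is a symmetric positive definite form on affine functions, applied componentwise. We require that $m_T(1,1)=1$, and that its matrix in the nodal basis be a continuous function of the angles of $T$. Exact integration, barycentric mass lumping and the mixed Voronoi areas of \cite{MDSB} all have this form. Under (a), the norm $\|\cdot\|_X$ is equivalent to the $L^2$ norm, triangle by triangle.

The first variation of the area is
\[
a(X;\phi)=\int_M\nabla X:\nabla\phi\,dA .
\]
As in \cite{Sun}, the mixed method minimizes the squared norm of an auxiliary unknown. It minimizes $\frac14\|\psi\|_X^2$ over the pairs $(X,\psi)$ with $\psi\in\mathcal S(X)$ and
\begin{equation}\label{mixed}
a(X;\phi)+\langle\psi,\phi\rangle_X=0\qquad\text{for all }\phi\in\mathcal S(X).
\end{equation}
The constraint determines $\psi=\mathbf H_X$, and the discrete energy is
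\[
\W(X)=\tfrac14\|\mathbf H_X\|_X^2 .
\]
It is invariant under dilations. With lumped vertex areas $a_i$ it is the familiar expression
\[
\W(X)=\sum_i\frac{|G_i|^2}{4a_i},\qquad G_i=\frac12\sum_{j\sim i}(\cot\alpha_{ij}+\cot\alpha'_{ij})(X_i-X_j),
\]
where $\alpha_{ij}$ and $\alpha'_{ij}$ are the angles opposite the edge $ij$.

We first construct a smooth surface from a polyhedron. The construction is one thresholding step in the sense of Merriman, Bence and Osher \cite{MBO}, applied to each sheet separately.

\begin{theorem}\label{smooth}
There is $\delta_0>0$ with the following property. For $X\in\PP_g(h,\kappa,\delta)$ with $0<\delta\le\delta_0$, there are a smooth structure on $M$ and an immersion $f\in\II_g$ of $M$ such that
\begin{gather}
|f-X|\le Ch,\qquad |df-dX|+|\nu-n|\le C\sqrt\delta\quad\text{a.e.},\label{S1}\\
\int_M|\nu-n|^2\,dA\le Ch^2\delta^{-1}\Theta^2,\label{S2}\\
W(f)^{1/2}\le(1+C\sqrt\delta)\,\W(X)^{1/2}+C\sqrt\delta\,\Theta .\label{S3}
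\end{gather}
\end{theorem}

\begin{proof}
Put $\eps=\sqrt\delta$, and dilate so that $h=\eps$. We work in charts of radius $10$, whose slope is $\eta=10C_1\eps$. Fix a nonnegative radial function $\rho\in C_c^\infty(\R^3)$, not identically zero and supported in the open unit ball. Put $c_0=\int_{\R^2}\rho(x,0)\,dx>0$.

\emph{Step 1: construction of $f$.} In the chart $U$ at $p$, and for $|y|<5$, define
\[
\sigma(y)=\frac12\int_{\R^3}\rho(z-y)\operatorname{sign}\big(z_3-u(z_1,z_2)\big)\,dz .
\]
This function is smooth, and
\begin{equation}\label{F}
\begin{aligned}
F(y):=\nabla\sigma(y)&=\int_U\rho(X-y)\,n\,dA,\\
DF(y)\tau&=-\int_U\big(\nabla\rho(X-y)\cdot\tau\big)\,n\,dA .
\end{aligned}
\end{equation}
Consider $y=(x,t)$ with $|x|<4$ and $|t|<2$. We have $|u|\le10\eta$, and $\rho$ is radial. Hence $\sigma$ has the sign of $t$ when $|t|>10\eta$. When $|t|\le10\eta$, we have $F=c_0e_3+O(\eps)$. The zero set of $\sigma$ is therefore a smooth graph $t=v(x)$, with normal $\nu=F/|F|=e_3+O(\eps)$.

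Let $P=\mathrm{Id}-\nu\otimes\nu$. The differential of $\nu$ along the graph is $P\,DF/|F|$. It is $O(\eps)$ by \eqref{F}, because $Pn=P(n-\nu)=O(\eps)$. Thus $|v|+|\nabla v|+|D^2v|\lesssim\eps$.

This graph does not depend on the chart. To see this, let $q\in D(p,1)$. Inside the ball of radius $3$ about $X(q)$, the charts at $p$ and at $q$ describe the same oriented sheet. Their sign functions have the same distributional gradient in that ball, and both take the values $1$ and $-1$, so they coincide. Hence the two functions $\sigma$ agree within distance $2$ of $X(q)$.

Let $f(q)$ be the point of the graph of $v$ nearest to $X(q)$. The derivative of the nearest-point projection is the horizontal projection plus $O(\eps)$. Therefore $|f-X|+|df-dX|+|\nu-n|\lesssim\eps$, which is \eqref{S1} in the present units. In a chart, the horizontal part of $f$ is the identity plus a map with Lipschitz constant $O(\eps)$. So $f$ maps a neighborhood of $p$ homeomorphically onto an open part of a smooth graph. These maps define the smooth structure. From now on $\nu(q)$ denotes the normal at $f(q)$.

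\emph{Step 2: comparison of the normals.} The disc $B_6$ meets $O(h^{-2})$ edges. By the Cauchy--Schwarz inequality, the total variation of $\nabla u$ on it is at most
\begin{equation}\label{TV}
C\sum_{e\cap B_6\neq\emptyset}\theta_e|e|\lesssim\Theta(p,7).
\end{equation}
The Sobolev--Poincar\'e inequality for $BV$ functions in the plane then gives a unit vector $\bar n$ with
\[
\|n-\bar n\|_{L^2(D(p,6))}\lesssim\Theta(p,7).
\]
For $q\in D(p,1)$, formula \eqref{F} shows that $\nu(q)$ is a normalized weighted mean of $n$ over a subset of $D(p,6)$. Hence $|\nu(q)-\bar n|\lesssim\Theta(p,7)$, and so
\begin{equation}\label{nn}
\|n-\nu\|_{L^2(D(p,1))}+\|n-\nu(p)\|_{L^2(D(p,6))}\lesssim\Theta(p,7).
\end{equation}
Balls of radius between $1$ and $8$ have area comparable to $1$. By Fubini's theorem,
\begin{equation}\label{fub}
\int_M\Theta(p,7)^2\,dA(p)\lesssim\Theta^2 .
\end{equation}
Squaring \eqref{nn} and integrating in $p$ gives \eqref{S2}.

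\emph{Step 3: the mean curvature.} Fix $p$, and write $y=f(p)$ and $\nu=\nu(p)$. Since $H=-\operatorname{tr}(P\,DF)/|F|$, formula \eqref{F} yields
\[
H(p)\,|F(y)|=\int_U\nabla\rho(X-y)\cdot\big(n-(n\cdot\nu)\nu\big)\,dA .
\]
Define $\phi=\rho(X-y)\nu$ on $U$, and $\phi=0$ elsewhere. Then
\[
a(X;\phi)=\int_U\nabla\rho(X-y)\cdot\big(\nu-(n\cdot\nu)n\big)\,dA .
\]
When these identities are added, the terms of first order in $n-\nu$ cancel:
\[
H(p)\,|F(y)|+a(X;\phi)=\frac12\int_U|n-\nu|^2\,\nabla\rho(X-y)\cdot(n+\nu)\,dA .
\]
By \eqref{S1} and \eqref{nn}, the right side is $O(\eps\,\Theta(p,7))$.

Next we replace $\phi$ by $I\phi$. The two outward conormals along an edge $e$ add up to a vector of length $\theta_e$, and $|\phi-I\phi|\lesssim h^2$. The divergence theorem on each triangle and \eqref{TV} give
\[
|a(X;\phi-I\phi)|\lesssim\eps^2\,\Theta(p,7).
\]

Let $\gamma$ be the function equal to $m_T(\mathbf H_X,\mathbf H_X)^{1/2}$ on $T$, so that $\|\gamma\|_{L^2}^2=4\W(X)$. For $q$ in a triangle $T$ of the chart, $I\phi$ differs on $T$ by $O(\eps)$ from the constant $\rho(X(q)-X(p))\nu$. Since $m_T(1,1)=1$,
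\[
m_T(I\phi,I\phi)^{1/2}\le\rho(X(q)-X(p))+C\eps .
\]
The constraint \eqref{mixed} and the Cauchy--Schwarz inequality for $m_T$ now imply
\[
|a(X;I\phi)|\le\int_MK(p,q)\gamma(q)\,dA(q),
\]
where
\[
K(p,q)=\big(\rho(X(q)-X(p))+C\eps\big)\mathbf 1_{\{d(p,q)<3\}} .
\]
Altogether,
\[
(c_0-C\eps)\,|H(p)|\le\int_MK(p,q)\gamma(q)\,dA(q)+C\eps\,\Theta(p,7).
\]

The kernel $K$ is symmetric. Computing in the chart gives $\int_MK(p,q)\,dA(q)\le c_0+C\eps$. By Schur's test, this number also bounds the norm of $K$ on $L^2$. The area elements of $f$ and $X$ agree up to a factor $1+O(\eps)$. Taking $L^2$ norms in $p$ and using \eqref{fub}, we obtain \eqref{S3}.
\end{proof}

It remains to bound $\Theta$. The discrete energy involves only one curvature vector per vertex, so this is not a local fact. As in the smooth theory \cite{Simon}, the remaining information comes from the Gauss--Bonnet theorem.

\begin{theorem}\label{main}
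If $\delta_0$ is small enough, then every $X\in\PP_g(h,\kappa,\delta)$ with $0<\delta\le\delta_0$ satisfies
\begin{equation}\label{theta}
\sum_e\theta_e^2\le C\,(\W(X)+g).
\end{equation}
Moreover, the immersion of Theorem \ref{smooth} satisfies
\begin{equation}\label{compare}
W(f)\le(1+C\sqrt\delta)\,\W(X)+C\sqrt\delta\,g .
\end{equation}
The constants $C$ and $\delta_0$ are independent of $h$, $g$ and $X$.
\end{theorem}

\begin{proof}
We keep the units $h=\eps=\sqrt\delta$ and the function $\gamma$ from the preceding proof. Let $N\ge1$, and assume that $\eta=10C_1N\eps\le1/10$. No constant below depends on $N$.

Take the chart of radius $10N$ at $p$, and write $D=D(p,5N)$. We apply Theorem \ref{planar} with $w=u$ and $s=N$. Let $Q=(1+|\nabla u|^2)^{1/2}$. For $\phi\in\mathcal S$,
\[
\int\nabla u\cdot\nabla\phi\,dx=a(X;\phi e_3)+\int(1-Q^{-1})\nabla u\cdot\nabla\phi\,dx .
\]
By \eqref{mixed}, the first term on the right is $O(\|\gamma\|_{L^2(D)}\|\phi\|_{L^2})$. The field $(1-Q^{-1})\nabla u$ is piecewise constant, with jumps $O(\eta^2\theta_e)$. Also $\|\phi\|_{L^1(\partial T)}\lesssim\|\phi\|_{L^2(T)}$. Integrating the second term by parts on each triangle, we see that we may take
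\[
G\lesssim\|\gamma\|_{L^2(D)}+\eta^2\,\Theta(p,5N).
\]

We have $\nabla u=\Gamma(n)$ with $\Gamma(n)=-(n_1,n_2)/n_3$, and $\Gamma$ is Lipschitz near $e_3$. The Poincar\'e inequality for $\Gamma(\nu)$ gives
\[
\min_a\|\nabla u-a\|_{L^2(B_{4N})}\lesssim\|n-\nu\|_{L^2(D)}+N\|d\nu\|_{L^2(D)} .
\]
Theorem \ref{planar} therefore yields
\[
\Theta(p,N)^2\lesssim\big(\Theta(p,5N)+E_p\big)E_p,
\]
where
\[
E_p^2=\int_D\big(\gamma^2+|d\nu|^2+N^{-2}|n-\nu|^2\big)\,dA+\eta^4\,\Theta(p,5N)^2 .
\]

Integrate this inequality in $p$ and divide by $N^2$. Balls of radius between $N$ and $6N$ have area comparable to $N^2$. By Fubini's theorem, the Cauchy--Schwarz inequality and \eqref{S2},
\[
\Theta^2\lesssim(\Theta+E)E,\qquad E^2=\W(X)+\int_M|d\nu|^2\,dA+(N^{-2}+\eta^4)\Theta^2 .
\]
Young's inequality gives $\Theta^2\lesssim E^2$. By \eqref{GB} and \eqref{S3},
\[
\int_M|d\nu|^2\,dA\lesssim\W(X)+g+\eps^2\Theta^2 .
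\]
Hence
\[
\Theta^2\le C(\W(X)+g)+C\big(N^{-2}+N^4\eps^4+\eps^2\big)\Theta^2 .
\]
We first fix $N$ large, and then take $\delta_0$ small, so that the last coefficient is at most $1/2$. This proves \eqref{theta}. Inserting \eqref{theta} in \eqref{S3} and squaring gives \eqref{compare}.
\end{proof}

We turn to the opposite direction. Interpolation alone is not sufficient, as Section 5 shows. We correct the interpolant by finitely many Richardson steps, using the smoothing property familiar from multigrid theory \cite{Hack}. From now on $h\to0$ and
\begin{equation}\label{deltah}
\delta_h\to0,\qquad\delta_h/h\to\infty .
\end{equation}

\begin{theorem}\label{recovery}
Let $f\in\II_g$, and let $X_h^0$ be inscribed in $f$ with quality $\kappa$. For small $h$ there are polyhedra $X_h\in\PP_g(h,\kappa,\delta_h)$, with the same connectivity as $X_h^0$, such that $X_h-f\circ\Psi_h$ and its differential tend to zero uniformly, and
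\[
\|\mathbf H_{X_h}-I((H\nu)\circ\Psi_h)\|_{X_h}\to0,\qquad\W(X_h)\to W(f).
\]
\end{theorem}

\begin{proof}
In this proof constants may also depend on $f$ and $C_f$. We omit the index $h$. Let $\nu_i$ and $H_i$ be the values of $\nu\circ\Psi$ and $H\circ\Psi$ at the vertex $i$. Let $\mathsf S(X)$ and $\mathsf M(X)$ be the scalar stiffness and mass matrices, and put $\mathsf S=\mathsf S(X^0)$. The gradient of the area at $i$ is
\begin{equation}\label{G}
G_i(X)=\sum_j\mathsf S_{ij}(X)(X_j-X_i)=\frac12\sum_{T\ni i}n_T\times t_{T,i},
\end{equation}
where $t_{T,i}$ is the positively oriented edge vector of $T$ opposite $i$. For adjacent vertices,
\[
|\nu_j-\nu_i|\lesssim h,\qquad|(X_j^0-X_i^0)\cdot\nu_i|\lesssim h^2 .
\]

\emph{Step 1: the residual.} Put
\[
\ell_i=G_i(X^0)\cdot\nu_i+\sum_j\mathsf M_{ij}(X^0)H_j .
\]
By \eqref{G}, $|\ell_i|\lesssim h^2$. Given a nodal vector $\varphi$, identify it with $\sum\varphi_i\lambda_i$, and set $\Phi=\sum\varphi_i\nu_i\lambda_i$. Then $\|\nabla\Phi\|_{L^2}\lesssim\|\varphi\|_{H^1}$. By \eqref{inscribed}, the first variations of $X^0$ and $f\circ\Psi$ in the direction $\Phi$ differ by $O(h\|\nabla\Phi\|_{L^2})$. Thus \eqref{firstvar} gives
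\[
a(X^0;\Phi)=-\int(H\circ\Psi)\,\varphi\,dA+O(h\|\varphi\|_{H^1}).
\]
On each triangle, replace $H\circ\Psi$ and $\varphi$ by constants and use $m_T(1,1)=1$. This shows that $\sum_{i,j}\mathsf M_{ij}(X^0)H_j\varphi_i$ equals $\int(H\circ\Psi)\varphi\,dA$, up to an error of the same size. Hence, with Euclidean norms of nodal vectors,
\begin{equation}\label{weak}
|\ell\cdot\varphi|\lesssim h\big(\varphi\cdot\mathsf S\varphi+h^2|\varphi|^2\big)^{1/2}.
\end{equation}

\emph{Step 2: the correction.} The matrix $\mathsf S$ is positive semidefinite. Its entries and the number of nonzero entries per row are bounded. Fix $c>0$, independent of $h$, such that $\mathsf B=\mathrm{Id}-c\mathsf S$ has its spectrum in $[0,1]$. For an integer $k\ge1$ define
\[
w=-c\sum_{j=0}^{k-1}\mathsf B^j\ell,\qquad r=\ell+\mathsf Sw=\mathsf B^k\ell .
\]
The row sums of $|\mathsf B|$ are bounded, so $|w_i|\le C_kh^2$. Take $\varphi=\mathsf B^kr$ in \eqref{weak}. Then $\ell\cdot\varphi=|r|^2$ and $|\varphi|\le|r|$. Since $x(1-x)^{2k}\le1/(2k)$ on $[0,1]$, we also have $\varphi\cdot\mathsf S\varphi\le|r|^2/(2ck)$. Therefore
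\begin{equation}\label{r}
|r|\lesssim h\,(k^{-1/2}+h),
\end{equation}
with a constant independent of $k$.

\emph{Step 3: the corrected polyhedron.} Put $X_i=X_i^0+w_i\nu_i$, and keep $k$ fixed. Then $dX-dX^0=O_k(h)$, and $n_T=\nu_i+O_k(h)$ for $T\ni i$. So $\theta_e=O_k(h)$, and (a) holds for small $h$. By \eqref{inscribed}, the angle sums tend to $2\pi$, so (b) holds as well.

For adjacent vertices, $\mathsf S_{ij}(X)-\mathsf S_{ij}=O_k(h)$ and
\[
(X_j-X_i)\cdot\nu_i=(X_j^0-X_i^0)\cdot\nu_i+w_j-w_i+O_k(h^4)=O_k(h^2).
\]
The first formula in \eqref{G} gives
\[
G_i(X)\cdot\nu_i=G_i(X^0)\cdot\nu_i+(\mathsf Sw)_i+O_k(h^3).
\]

The tangential component needs no correction. Indeed, $\sum_{T\ni i}t_{T,i}=0$, so
\[
G_i(X)=\frac12\sum_{T\ni i}(n_T-\nu_i)\times t_{T,i}.
\]
Both factors are $O_k(h)$, and their components along $\nu_i$ are $O_k(h^2)$. Hence the component of $G_i(X)$ orthogonal to $\nu_i$ is $O_k(h^3)$.

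The continuity of the forms $m_T$ gives $\mathsf M_{ij}(X)-\mathsf M_{ij}(X^0)=o_k(h^2)$. We conclude that, uniformly in $i$,
\[
Y_i:=G_i(X)+\sum_j\mathsf M_{ij}(X)H_j\nu_j=r_i\nu_i+o_k(h^2).
\]
By \eqref{mixed}, $Y=\mathsf M(X)\big(I((H\nu)\circ\Psi)-\mathbf H_X\big)$. The eigenvalues of $\mathsf M(X)$ are comparable to $h^2$, and there are $O(h^{-2})$ vertices. So \eqref{r} implies
\[
\|I((H\nu)\circ\Psi)-\mathbf H_X\|_X\lesssim h^{-1}|Y|\lesssim k^{-1/2}+o_k(1).
\]

Finally, let $k=k(h)\to\infty$ so slowly that the terms $o_k(1)$ still tend to zero and the terms $O_k(h)$ are at most $\delta_h$. This is possible by \eqref{deltah}. Since $\|I((H\nu)\circ\Psi)\|_X^2\to4W(f)$, the theorem follows.
\end{proof}

\section{The Willmore problem}

Fix a genus $g$ and a constant $\kappa\ge\kappa_0$. Assume \eqref{deltah}, and write $\PP_h=\PP_g(h,\kappa,\delta_h)$. The following theorem says that $\W$, restricted to $\PP_h$, $\Gamma$-converges to $\overline W_g$.

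\begin{theorem}\label{gamma}
\begin{itemize}
\item[(1)] Let $X_h\in\PP_h$ have bounded area and bounded discrete energy. Then, after translations, a subsequence of $V(X_h)$ converges.
\item[(2)] If $X_h\in\PP_h$ and $V(X_h)\to V$, then $\liminf\W(X_h)\ge\overline W_g(V)$.
\item[(3)] If $\overline W_g(V)<\infty$, there are $X_h\in\PP_h$ with $V(X_h)\to V$ and $\W(X_h)\to\overline W_g(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X_h$ have bounded area and energy, and let $f_h$ be given by Theorem \ref{smooth}. By \eqref{S1}, the distance between $V(f_h)$ and $V(X_h)$ tends to zero. By \eqref{compare},
\[
W(f_h)\le\W(X_h)+o(1).
\]
Theorem \ref{simon} bounds the diameters of $f_h$, and hence those of $X_h$. After translation, the measures $V(X_h)$ have bounded mass and lie in a fixed compact set. This proves (1).

For (2), the areas are bounded because $V(X_h)$ converges. We may assume that the lower limit is finite and pass to a subsequence realizing it. Then $V(f_h)\to V$, and the claim follows from the definition of $\overline W_g$.

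For (3), choose $f_j\in\II_g$ with $V(f_j)\to V$ and $W(f_j)\to\overline W_g(V)$. Each $f_j$ has inscribed polyhedra of quality $\kappa$. Apply Theorem \ref{recovery} to each of them and take a diagonal family.
\end{proof}

At smooth embedded surfaces the limit is the classical energy, and the lower bound needs no restriction on the normals.

\begin{theorem}\label{embedded}
Let $f\in\II_g$ be an embedding. If polyhedra $X_h$ satisfy (a) and $V(X_h)\to V(f)$, then $\liminf\W(X_h)\ge W(f)$. Moreover, $\overline W_g(V(f))=W(f)$.
\end{theorem}

\begin{proof}
Choose $\phi\in C_c^\infty(\R^3;\R^3)$ with $\phi\circ f=H\nu$, and put $\phi_h=I(\phi\circ X_h)$. By \eqref{mixed},
\[
4\W(X_h)\ge-2a(X_h;\phi_h)-\|\phi_h\|_{X_h}^2 .
\]
By (a), the right side equals
\[
\int\big(-2(\operatorname{div}\phi-n\cdot D\phi\,n)-|\phi|^2\big)\,dV(X_h)+O(h).
\]
By \eqref{firstvar}, this tends to $4W(f)$, which proves the first claim.

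Taking $X_h$ from Theorem \ref{gamma}(3) gives $\overline W_g(V(f))\ge W(f)$. The reverse inequality follows from the definition of $\overline W_g$.
\end{proof}

We now obtain the convergence of the infima. Its lower bound holds on each individual mesh, with no normalization of size.

\begin{theorem}\label{infima}
For $0<\delta\le\delta_0$ and all $h>0$, every $X\in\PP_g(h,\kappa,\delta)$ satisfies
\[
\W(X)\ge\beta_g-C\sqrt\delta\,(\beta_g+g).
\]
Moreover,
\[
\lim_{h\to0}\ \inf_{X\in\PP_h}\W(X)=\beta_g .
\]
In particular, the limit is $4\pi$ for spheres and $2\pi^2$ for tori.
\end{theorem}

\begin{proof}
The inequality follows from \eqref{compare} and $W(f)\ge\beta_g$. Theorem \ref{recovery} gives $\limsup_h\inf_{\PP_h}\W\le W(f)$ for each $f\in\II_g$. This proves the limit. The two values are those of Theorem \ref{MN}.
\end{proof}

In membrane models the area and the volume $\mathrm{Vol}(X)=\frac13\int X\cdot n\,dA$ are controlled as well. We treat these constraints in penalized form.

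\begin{theorem}
Let $\Phi:[0,\infty)\times\R\to[0,\infty)$ be continuous, with $\inf_v\Phi(a,v)\to\infty$ as $a\to\infty$. Then
\[
\lim_{h\to0}\ \inf_{\PP_h}\big(\W+\Phi(A,\mathrm{Vol})\big)=\inf_{\II_g}\big(W+\Phi(A,\mathrm{Vol})\big).
\]
Suppose that $X_h\in\PP_h$ attains the discrete infimum up to $o(1)$. Then the smoothed surfaces $f_h$ form a minimizing family for the continuous problem. After translations and along a subsequence, $V(X_h)$ and $V(f_h)$ converge to a common limit.
\end{theorem}

\begin{proof}
By Theorem \ref{recovery}, the upper limit of the discrete infima is at most the continuous infimum. Hence the $X_h$ have bounded energy and bounded area. As in the proof of Theorem \ref{gamma}, they can be translated into a fixed ball.

By \eqref{S1}, the areas and volumes of $f_h$ and $X_h$ are bounded and differ by $o(1)$. Together with \eqref{compare}, this gives
\[
W(f_h)+\Phi(A(f_h),\mathrm{Vol}(f_h))\le\W(X_h)+\Phi(A(X_h),\mathrm{Vol}(X_h))+o(1).
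\]
This proves the convergence of the infima and the minimizing property. The last statement follows from Theorem \ref{gamma}(1) and \eqref{S1}.
\end{proof}

\section{Examples}

Both examples use barycentric mass lumping and are computed exactly.

First, let $X$ be a regular polyhedron with triangular faces and $m$ vertices, centered at the origin, with area $A$ and circumradius $R$. By symmetry, $a_i=A/m$ and $G_i$ is radial. Homogeneity of the area gives $\sum_iG_i\cdot X_i=2A$. Hence $|G_i|=2A/(mR)$ and $\W(X)=A/R^2$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & tetrahedron & octahedron & icosahedron\\
\hline
$\W$ & $8/\sqrt3\approx4.62$ & $4\sqrt3\approx6.93$ & $40\sqrt3/(5+\sqrt5)\approx9.57$\\
\hline
\end{tabular}
\end{center}

All three values lie well below $\beta_0=4\pi$. Thus equilateral triangles alone do not force the energy to be close to or above $\beta_g$. A condition such as (c) is needed for the scale-invariant bound in Theorem \ref{infima}.

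Second, inscribe a mesh of congruent rectangles of area $a$ in a circular cylinder of radius $1$. Cut the rectangles by alternating diagonals, so that the vertices have valences $4$ and $8$. The diagonals have zero cotangent weight, so $|G_i|=a(1+o(1))$ at every interior vertex. The vertex areas are $2a/3$ and $4a/3$. The discrete energy per unit area therefore tends to
\[
\frac14\cdot\frac12\Big(\frac32+\frac34\Big)=\frac98\cdot\frac14,
\]
whereas the exact value is $1/4$. The interpolant has the wrong limiting energy even on this regular mesh, which is why Theorem \ref{recovery} moves the vertices.

\section{Conclusions and future works}

We have shown that the cotangent bending energy is a convergent mixed discretization of the Willmore problem in every genus. The result holds for all the usual mass matrices, on quasi-uniform meshes whose adjacent normals become close. The connectivity and the tangential positions of the vertices remain free.

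Several questions are not answered here. The proof of Theorem \ref{main} uses quasi-uniformity, so strongly graded meshes are not covered. We do not claim that the order $\sqrt\delta$ is sharp. Surfaces with boundary, spontaneous curvature, exact volume constraints and the discrete gradient flow are left for future study.

\end{document}
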